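\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Test elements form a net]{A short proof that test elements form a net in free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Snopce and Tanushevski used pro-$p$ groups to show that the test elements form a net in every non-abelian free group of finite rank and in every closed hyperbolic surface group. We prove this by computing the rank of a symmetric matrix over $\F_2$. For every finite generating set, the net constants we obtain are $2n$ for a free group of rank $n$, $4n+4$ for an orientable surface group of genus $n$, and $2n+4$ for a non-orientable one. None exceeds the earlier constant, and the first is optimal.
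\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a finite generating set $X$. Write $|g|_X$ for the word length of $g\in G$, and put $B_X(k)=\{g\in G \mid |g|_X\le k\}$. A set $S\subseteq G$ is a \emph{$C$-net} with respect to $X$ if each $w\in G$ can be moved into $S$ by right multiplication with an element of $B_X(C)$.

Following Shpilrain \cite{Sh1}, we call $w\in G$ a \emph{test element} if the only endomorphisms of $G$ fixing $w$ are automorphisms. The classical examples, due to Nielsen \cite{Nielsen} and Zieschang \cite{Zieschang}, are the orientable surface relators, viewed as elements of free groups. Turner \cite{Turner} identified the test elements of a free group as those lying in no proper retract, and O'Neill and Turner \cite{OT} extended this retract theorem to hyperbolic surface groups.

Snopce and Tanushevski \cite[Theorems A and B]{ST} proved that the test elements form a $C$-net with respect to every finite generating set, where $C=3n-2$ for a free group of rank $n\ge2$,
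\[C=161n+8\cdot 25^n(n-1)(16n+1)+33\]
for an orientable surface group of genus $n\ge2$, and $C=5n-5$ for a non-orientable surface group of genus $n\ge 3$. Their proof passes to pro-$2$, pro-$5$ and pro-$3$ completions, respectively. It relies on the theory of retracts and almost primitive elements of pro-$p$ groups from \cite{STprop}, on the subgroup structure of Demushkin groups, and on the retract theorems. The proof given here needs none of these tools, and it yields the following.

\begin{thmx}\label{free}
Let $F$ be a free group of rank $n\ge2$ and let $X$ be any finite generating set of $F$. Then the test elements of $F$ form a $2n$-net with respect to $X$. If $X$ is a basis, the constant $2n$ cannot be lowered.
\end{thmx}

\begin{thmx}\label{surface}
Let $G$ be a closed surface group and let $X$ be any finite generating set of $G$. With respect to $X$, the test elements of $G$ form
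\begin{enumerate}[(i)]
\item a $(4n+4)$-net if the surface is orientable of genus $n\ge2$;
\item a $(2n+4)$-net if the surface is non-orientable of genus $n\ge3$.
\end{enumerate}
\end{thmx}

Since $2n\le 3n-2$ for $n\ge2$, $4n+4\le 161n$ for $n \ge 2$, and $2n+4\le 5n-5$ for $n\ge3$, these statements contain Theorems A and B of \cite{ST}.

Kapovich, Rivin, Schupp and Shpilrain \cite[Problem 5.1]{KRSS} asked whether the test elements of a free group of rank at least $3$ have asymptotic density zero. The negative answer in \cite{ST} comes from the net property and the following count, which is \cite[Lemma 1.2]{ST} and goes back to \cite{BV}.

\begin{lem}\label{count}
Let $S\subseteq G$ and $E\subseteq B_X(C)$, and suppose that $wE$ meets $S$ for every $w\in G$. Then $|B_X(k)|\le |E|\,|B_X(C)|\,|S\cap B_X(k)|$ for all $k\ge C$.
\end{lem}

\begin{proof}
We have $B_X(k)=B_X(k-C)B_X(C)$ and $B_X(k-C)\subseteq (S\cap B_X(k))E^{-1}$.
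\end{proof}

We may always take $E=B_X(C)$, and the proof of Theorem~\ref{free} provides a set $E$ of at most $4^n$ elements. This gives the following.

\begin{corx}
Let $G$ be one of the groups in Theorems~\ref{free} and~\ref{surface}, let $C$ be the constant given there, and let $\mathcal T$ be the set of test elements of $G$. For every finite generating set $X$,
\[\liminf_{k\to\infty}\frac{|\mathcal T\cap B_X(k)|}{|B_X(k)|}\ge\frac1{|B_X(C)|^{2}}>0.\]
If $G$ is free of rank $n$, the lower limit is also at least $1/(4^n|B_X(2n)|)$.
\end{corx}

In the non-orientable case this density bound has a different form from the one in \cite{ST}, and we do not claim that it is better. Nor do we treat the separate result of \cite{ST} on density in the profinite topology.

\medskip

The idea of the proof is as follows. To a product of squares $w=g_1^2\cdots g_k^2$ we attach the matrix $M(w)=\sum \bar g_i\bar g_i^{\T}$, where $\bar g$ is the vector of exponent sums of $g$ modulo $2$. If this matrix has large rank, then $w$ is a test element. Multiplying $w$ by a well-chosen square raises the rank by one.

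Several ingredients are borrowed. The matrix $M(w)$ is the quadratic term of the Magnus expansion modulo $2$, which is familiar from the classification of Demushkin groups \cite{Labute}. Shpilrain \cite{Sh2} used the related matrix of second Fox derivatives to recognize automorphisms. The chain argument in Proposition~\ref{free criterion} is that of Turner \cite{Turner} and Takahasi \cite{Takahasi}. The bound $d/2$ in Proposition~\ref{surface criterion} is a form of the bound of Lyndon \cite{Lyndon} and Zieschang \cite{Zieschang} on free quotients of surface groups; its pro-$p$ version \cite{Sonn} is used in \cite{ST}. The plan of first correcting the exponent sums and then appending powers is also from \cite{ST}. What we add is that the rank of $M(w)$ suffices to choose the correction, for all three families of groups.

\section{Preliminaries}

We use the following textbook facts.
\begin{enumerate}[(F1)]
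\item Free groups of finite rank and closed surface groups are Hopfian, that is, their surjective endomorphisms are automorphisms. (They are finitely generated and residually finite; see \cite{LS} and \cite{Hempel}.)
\item The fundamental group of a connected graph is free, and a connected subgraph containing the base point carries a free factor of it \cite{Stillwell}.
\item The fundamental group of a connected non-compact surface is free \cite{Stillwell}.
\end{enumerate}

Let $F$ be the free group with basis $a_1,\dots,a_d$, and let $V=\F_2^d$, written as column vectors. Let $g\mapsto\bar g$ be the homomorphism $F\to V$ that sends $a_1,\dots,a_d$ to the standard basis. Its kernel $F^2$ consists of the products of squares, since a group of exponent $2$ is abelian. Each endomorphism $\psi$ of $F$ has a matrix $A_\psi$ over $\F_2$ with $\overline{\psi(g)}=A_\psi\bar g$ for all $g\in F$.

\begin{lem}\label{matrix}
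There is a map $M$ from $F$ to the $d\times d$ matrices over $\F_2$ such that
\begin{enumerate}[(a)]
\item $M(g^2)=\bar g\bar g^{\T}$ for $g\in F$;
\item $M(uzv)=M(uv)+M(z)$ for $u,v\in F$ and $z\in F^2$;
\item if $w\in F^2$, then $M(w)$ is symmetric and $M(\psi(w))=A_\psi M(w)A_\psi^{\T}$ for every endomorphism $\psi$ of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(y,P)$, with $y\in V$ and $P$ a $d\times d$ matrix, form a group under
\[(y,P)(y',P')=(y+y',\,P+P'+yy'^{\T}).\]
The homomorphism from $F$ to this group given by $a_i\mapsto(\bar a_i,0)$ has the form $g\mapsto(\bar g,M(g))$, and this defines $M$. Part (a) holds because $(y,P)^2=(0,yy^{\T})$, and (b) holds because $(0,P)$ is central. Together they give $M(g_1^2\cdots g_k^2)=\sum\bar g_i\bar g_i^{\T}$, which implies (c).
\end{proof}

\begin{lem}\label{rank}
Let $P$ be a symmetric $d\times d$ matrix over $\F_2$, and let $y_1,\dots,y_k\in V$ be linearly independent modulo the column space $\im P$. Then $P+\sum y_iy_i^{\T}$ has rank $\rk P+k$.
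\end{lem}

\begin{proof}
By induction it suffices to show that $\im(P+yy^{\T})=\im P+\F_2y$ whenever $y\notin\im P$. As $P$ is symmetric, $\im P=(\ker P)^\perp$, so some $z\in\ker P$ satisfies $y^{\T}z=1$. Then $y=(P+yy^{\T})z$ lies in $\im(P+yy^{\T})$. The columns of $P$ and $P+yy^{\T}$ agree modulo $y$, and the equality follows.
\end{proof}

\section{Proofs of the theorems}

We start with the free group $F$ of rank $d=n$.

\begin{pro}\label{free criterion}
If $w\in F^2$ and $M(w)$ is invertible, then $w$ is a test element of $F$.
\end{pro}

\begin{proof}
If an endomorphism $\psi$ fixes $w$, then $M(w)=A_\psi M(w)A_\psi^{\T}$, so $A_\psi$ is invertible and $\psi(F)$ maps onto $V$. Hence
\begin{equation}\label{full}
\psi(w)=w\quad\Longrightarrow\quad \psi(F)\text{ is free of rank exactly }n.
\end{equation}

Let $\phi$ be an endomorphism fixing $w$, and put $L_k=\phi^k(F)$. By \eqref{full}, each $L_k$ has rank $n$. In particular, $\phi$ is injective by (F1).

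Regard $F$ as the fundamental group of a bouquet of $n$ circles. Since $w\in L_k$, the reduced word $w$ lifts to a loop at the base point of the covering graph associated with $L_k$. Let $\Delta_k$ be the subgraph traced by this loop. By (F2), $K=\pi_1(\Delta_k)$ is a free factor of $L_k$, and it contains $w$. Following $\phi^k$ by a projection $L_k\to K$ gives an endomorphism of $F$ that fixes $w$ and has image $K$. By \eqref{full}, $K$ has rank $n$, so $K=L_k$.

Thus $L_k$ is determined by the based, edge-labelled graph $\Delta_k$, whose number of edges is at most the length of $w$. There are finitely many such graphs, so the descending chain $(L_k)$ stabilizes. For some $k$ we get $\phi^k(F)=\phi^k(\phi(F))$, and injectivity gives $F=\phi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The image of $X$ spans $V$, so there are $x_1,\dots,x_n\in X$ whose images form a basis of $V$. Given $w\in F$, choose $\epsilon_i\in\{0,1\}$ such that
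\[u=wx_1^{-\epsilon_1}\cdots x_n^{-\epsilon_n}\in F^2.\]
Then choose $\delta_i\in\{0,1\}$ such that the $\bar x_i$ with $\delta_i=1$ form a basis of a complement to $\im M(u)$. The element
\[t=wx_1^{2\delta_1-\epsilon_1}\cdots x_n^{2\delta_n-\epsilon_n}\in F^2\]
arises from $u$ by inserting the squares $x_i^{2\delta_i}$. Hence $M(t)=M(u)+\sum\delta_i\bar x_i\bar x_i^{\T}$ by Lemma~\ref{matrix}, and this matrix is invertible by Lemma~\ref{rank}. By Proposition~\ref{free criterion}, $t$ is a test element. All the exponents $2\delta_i-\epsilon_i$ lie in $\{-1,0,1,2\}$, so $|w^{-1}t|_X\le2n$.

Now let $X$ be a basis. In a word of length less than $2n$, some generator occurs at most once, counting occurrences of its inverse. Such a word omits a generator or belongs to a basis. It therefore lies in a proper free factor, and is fixed by a projection onto that factor. So no test element has length less than $2n$.
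\end{proof}

We turn to surface groups. Write $G=F/N$, where $N$ is the normal closure of
\[r=[a_1,a_2]\cdots[a_{d-1},a_d]\quad(d=2n)\qquad\text{or}\qquad r=a_1^2\cdots a_d^2\quad(d=n),\]
and let $\pi\colon F\to G$ be the quotient map. For the groups in Theorem~\ref{surface} we have $d\ge3$. In both cases $N\le F^2$, and the matrix $J=M(r)$ is invertible. Indeed, in the second case $J$ is the identity. In the first, the identity $[a,b]=a^{-1}b^{-1}ab=a^{-2}(ab^{-1})^2b^2$ gives $M([a,b])=\bar a\bar b^{\T}+\bar b\bar a^{\T}$, so $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

By Lemma~\ref{matrix}(b), inserting or deleting $r$ anywhere in a word adds $J$ to its matrix. Therefore
\begin{equation}\label{pair}
\pi(w')=\pi(w)\quad\Longrightarrow\quad M(w')\in\{M(w),\,M(w)+J\}.
\end{equation}

\begin{pro}\label{surface criterion}
Let $d\ge3$ and $w\in F^2$. If $M(w)$ and $M(w)+J$ both have rank greater than $d/2$, then $\pi(w)$ is a test element of $G$.
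\end{pro}

\begin{proof}
Suppose that an endomorphism $\phi$ of $G$ fixes $\pi(w)$ and is not an automorphism. By (F1), $H=\phi(G)$ is a proper subgroup, and it is generated by $d$ elements. If it had finite index $m\ge2$, it would be the group of a closed surface of Euler characteristic $m(2-d)$. This would give $\dim H_1(H;\F_2)=2+m(d-2)>d$, which is impossible. So $H$ has infinite index, and it is free by (F3).

Hence there is a homomorphism $s\colon H\to F$ with $\pi s=\mathrm{id}_H$. Put $\psi=s\phi\pi\colon F\to F$ and $A=A_\psi$. From $\psi(r)=1$ we get $AJA^{\T}=0$, that is, $\im(JA^{\T})\subseteq\ker A$. Since $J$ is invertible, $\rk A\le d-\rk A$. Thus $M(\psi(w))=AM(w)A^{\T}$ has rank at most $d/2$. But $\pi(\psi(w))=\phi(\pi(w))=\pi(w)$, so by \eqref{pair} this matrix is $M(w)$ or $M(w)+J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
Both parts assert that the test elements form a $(2d+4)$-net. As $N\le F^2$, the map $F\to V$ factors through $G$. So there are $x_1,\dots,x_d\in F$ such that $\pi(x_i)\in X$ and $\bar x_1,\dots,\bar x_d$ is a basis of $V$. Given $w\in F$, we append at most $2d+4$ of the letters $x_i$ to $w$ so as to meet the hypothesis of Proposition~\ref{surface criterion}. Put $h=\lfloor d/2\rfloor$.

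Appending at most $d$ letters, we obtain $u\in F^2$. If $M(u)$ and $M(u)+J$ both have rank greater than $h$, we are done. Otherwise, by Lemma~\ref{rank}, appending at most $h$ squares $x_i^2$ brings the rank of one of them to exactly $h$. We then have $v\in F^2$ with
\[\{M(v),\,M(v)+J\}=\{P,Q\},\qquad \rk P=h,\qquad \rk Q\ge d-h\ge h,\]
where the bound on $\rk Q$ holds because $P+Q=J$ is invertible.

It remains to append one more square $g^2$, which adds $\bar g\bar g^{\T}$ to both matrices. Choose $i$ with $\bar x_i\notin\im P$.

If $Q$ is invertible, take $g=x_i$. The new ranks are $h+1$ and at least $d-1$. Both exceed $d/2$, because $d\ge3$.

If $Q$ is singular, choose $j$ with $\bar x_j\notin\im Q$. One of $\bar x_i$, $\bar x_j$, $\bar x_i+\bar x_j$ lies outside $\im P\cup\im Q$: if the first two do not, then $\bar x_i\in\im Q$ and $\bar x_j\in\im P$, so their sum does. Take $g=x_i$, $x_j$ or $x_ix_j$ accordingly. By Lemma~\ref{rank}, both new ranks are at least $h+1>d/2$.

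In either case $\pi(vg^2)$ is a test element, and we have appended at most $d+2h+4\le2d+4$ letters.
\end{proof}

\end{document}
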